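\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dev}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp thresholds for most-constrained-first heuristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, for every $k\ge3$, the density up to which the generalized
unit clause algorithm (GUC) solves random $k$-SAT and random $k$-XORSAT, and the
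average degree up to which the shortest list algorithm colors a random graph with
$k$ colors. For $k$-SAT and coloring, exact thresholds had been proved only for $k=3$.
For formulas we also compute the limiting success probability and show that no rule
based on clause lengths has a higher threshold. On $k$-XORSAT the threshold degree is
$\log k+\Lambda_0+o(1)$, which proves and sharpens a prediction of Altarelli, Monasson
and Zamponi. On $k$-SAT the threshold is $5.59$ for $k=4$ and $(\eta+o(1))2^k/k$ for
large $k$, with $\eta\ge1.9$; the shortest clause analysis of Frieze and Suen gives
$5.54$ and $1.817$. For coloring it is $6.83$ for $k=4$ and $k(\log k+\Lambda_1+o(1))$
for large $k$. All three thresholds are critical values of one fluid model, a pure
death process attended by a priority server.

\bigskip
\noindent{\bf AMS subject classifications:} 60C05, 68Q87, 05C80, 60K25

\bigskip
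\noindent{\bf Keywords:} random $k$-SAT, random $k$-XORSAT, graph coloring,
generalized unit clause, fluid limits, Skorokhod map
\end{abstract}

\section{Introduction}

A basic way to attack a constraint satisfaction problem is to assign the variables one
at a time, always attending to the item that has the fewest options left. For Boolean
formulas this is the {\it generalized unit clause} algorithm (GUC) of Chao and Franco
\cite{CF}, which assigns a variable from a shortest clause. For graphs it is the idea
behind Br\'elaz's heuristic \cite{Bre}. We consider the version introduced by
Achlioptas and Molloy \cite{AM}, the {\it shortest list} algorithm, which picks a vertex
with the fewest available colors and gives it one of them at random. The goal of this
paper is to find the exact thresholds of these algorithms on random inputs, for all
clause lengths and all numbers of colors.

On random $3$-SAT, Frieze and Suen \cite{FS} proved that GUC has threshold
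$3.003\ldots$ and computed its success probability. For $k\ge4$ they analyzed instead
the algorithm of Chv\'atal and Reed \cite{CR}, which gives priority only to clauses of
lengths one and two. Their bound is $5.54$ for $k=4$ and is asymptotic to
$1.817\cdot2^k/k$. For small $k\ge4$ these are the algorithmic bounds tabulated in
\cite{AP}, and we know of no later improvement. Larger densities have been reached by
algorithms that use more than clause lengths, for $k=3$ \cite{AS,KKL} and for
sufficiently large $k$ \cite{CO}.

On random $k$-XORSAT, Altarelli, Monasson and Zamponi \cite{AMZ} studied the class of
rules that see only clause lengths. They wrote down differential equations for GUC and
argued, non-rigorously, for three statements. First, GUC is optimal in this class.
Second, it fails before the solution space clusters. Third, the ratio of its threshold
to the clustering threshold tends to one as $k\to\infty$. In terms of the average degree
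of a variable, clustering occurs at
\begin{equation}\label{core}
d_{\rm core}(k)=\min_{s>0}\frac{s}{(1-e^{-s})^{k-1}}=\log k+\log\log k+1+o(1),
\end{equation}
see \cite{Mol,IKKM}. The closest rigorous result is due to Chatterjee et al.\
\cite{CCKKRS}. It gives the threshold and the success probability of belief propagation
guided decimation, which on XORSAT amounts to giving priority to unit clauses only. That
threshold is $(\frac{k-1}{k-2})^{k-2}$, and so stays below $e$ for all $k$.

For coloring $G(n,c/n)$, the paper \cite{AM} obtained the threshold $c=3.847\ldots$ for
$k=3$. For general $k$ it showed success when $c\le k\log k-3k/2$, and failure when
$c\ge(1+\eps)k\log k$ and $k$ is large. A variant that takes degrees into account was
analyzed for $k=3$ in \cite{AMo}.

The difficulty for general $k$ is that the drift of the process is discontinuous, so
the differential equation method \cite{Wor,Ach} does not apply directly. There are
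lengths that are carried by $o(n)$ clauses and yet occupy a positive fraction of the
steps, and these lengths change during the run. We treat the algorithm as a priority
server, and obtain the total work at or below each length as the reflection of its net
input. This encoding of priority is the measure-valued Skorokhod map of Atar, Biswas,
Kaspi and Ramanan \cite{ABKR}. Atar and Shadmi \cite{ASh} combined it with feedback,
using the monotonicity of reflection \cite{Ram}. In our setting the feedback runs from
each length to the next shorter one. We prove a comparison principle for it, which
replaces all case analysis of the phases of the run.

Our first main result, Theorem \ref{thm:formula}, concerns formulas. It gives the
threshold and the limiting success probability of GUC on $k$-SAT and $k$-XORSAT for every
$k\ge3$, and shows that all length-based rules fail above that threshold. It proves the
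three statements of \cite{AMZ} for XORSAT. It also shows that the agreement with
\eqref{core} is only to first order, since the term $\log\log k$ is absent from the
threshold of GUC. On $k$-SAT it raises the numbers $5.54$ and $1.817$ to $5.59$ and at
least $1.9$.

Our second main result, Theorem \ref{thm:color}, gives the threshold $c_k$ of the shortest
list algorithm for every $k\ge3$. It satisfies $c_k>k\log k$, and $c_k/k-\log k$ converges.
The value $c_4=6.83\ldots$ exceeds even the non-constructive second moment bound
$6\log3=6.59\ldots$ of \cite{AN}. Here an additional argument is needed, because one must
show that the dynamics does not break the symmetry between the colors.

The algorithms are run without backtracking. Thus below the threshold we prove success with
probability bounded away from zero, whereas the bounds of \cite{FS} hold with probability
tending to one thanks to a limited backtracking step. We do not analyze such a step.

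The fluid model is studied in \S\ref{sec2}. It is applied to formulas in \S\ref{sec3} and
to coloring in \S\ref{sec4}.

\subsection*{Notation}

Logarithms are natural, $H_K=\sum_{j\le K}1/j$, $x^+=\max(x,0)$ and $x^-=(-x)^+$. An event
holds {\it whp} if its probability tends to one as $n\to\infty$, all other parameters being
fixed. The letter $C$ denotes constants that may differ between occurrences. Let
\[
p_{ji}(s)=\PP\big(\Bin(j,e^{-s})=i\big).
\]
These are the transition probabilities of the pure death process that jumps from $j$ to $j-1$
at rate $j$. For a continuous path $x$ with $x(0)\ge0$, the Skorokhod map is
$\Gamma(x)(s)=x(s)+\sup_{r\le s}x(r)^-$. It is $2$-Lipschitz in the uniform norm. If $x$ is
locally Lipschitz, then $z=\Gamma(x)$ is the unique non-negative locally Lipschitz path with
$z(0)=x(0)$ such that $z'\ge x'$ a.e., with equality a.e.\ on $\{z>0\}$. Statements about
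derivatives are meant almost everywhere. We often use that the derivative of a Lipschitz
function vanishes a.e.\ on the set where the function is zero.

\section{The fluid model}\label{sec2}

\subsection{Model and main results}

\subsubsection{A death process with a priority server}

Mass is distributed over the levels $0,1,\ldots,K$ and moves from level $j$ to level $j-1$
at rate $j$. A server can remove mass from level $j$ at speed $\mu_j$. Two choices of speeds
are used:
\[
\mu_j=1\quad\text{({\it unit speeds})},\qquad\qquad
\mu_j=(j+1)2^{-j-1}\quad\text{({\it SAT speeds})}.
\]
For $y\in\R^{K+1}$ put $y_{K+1}=0$ and
\[
(Ay)_j=(j+1)y_{j+1}-jy_j,\qquad W_m(y)=\sum_{j\le m}\frac{y_j}{\mu_j}.
\]
Thus $W_m$ is the time needed to serve all the mass at or below level $m$. The {\it service
rates} $u_j$ of a locally Lipschitz path $y$ are defined by
\begin{equation}\label{dyn}
y_j'=(Ay)_j-\mu_ju_j,\qquad 0\le j\le K,
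\end{equation}
and we write $U_m=\sum_{j\le m}u_j$.

\begin{definition}
A locally Lipschitz path $y$ in $\R_+^{K+1}$ is a {\it supersolution} if $U_m\le1$ for every
$m$. It is a {\it solution} if, in addition, $U_m=1$ on $\{W_m(y)>0\}$ for every $m$.
\end{definition}

The individual rates $u_j$ of a supersolution may be negative. Summing \eqref{dyn} gives
$W_m'=f_m(W)-U_m$, where
\begin{equation}\label{f}
f_m(W)=\frac{(m+1)y_{m+1}}{\mu_m}-\sum_{j=1}^m\kappa_j(W_j-W_{j-1}),\qquad
\kappa_j=j\Big(1-\frac{\mu_j}{\mu_{j-1}}\Big),
\end{equation}
and $y_{m+1}=\mu_{m+1}(W_{m+1}-W_m)$ for $m<K$. Hence a non-negative path is a solution if and
only if
\begin{equation}\label{SP}
W_m=\Gamma\Big(W_m(0)+\int_0^\cdot\big(f_m(W(s))-1\big)ds\Big),\qquad 0\le m\le K.
\end{equation}
We have $\kappa_j=0$ for unit speeds and $\kappa_j=(j-1)/2$ for SAT speeds. In both cases
$\kappa_j$ is non-negative and non-decreasing. Summation by parts in \eqref{f} therefore
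shows that
\begin{equation}\label{coop}
\text{$f_m$ is linear, and the coefficient of $W_l$ in $f_m$ is non-negative for $l\ne m$.}
\end{equation}

\begin{theorem}\label{thm:wp}
For every initial state in $\R_+^{K+1}$ there is a unique solution, and it depends
continuously on the initial state, uniformly on compact time intervals. If $y$ is a solution
and $z$ is a supersolution on $[0,S]$, and $W_m(y(0))\le W_m(z(0))$ for all $m$, then
$W_m(y(s))\le W_m(z(s))$ for all $m$ and all $s\le S$.
\end{theorem}

\subsubsection{The critical mass}

Let $y^a$ be the solution that starts with mass $a$ at level $K$ and none elsewhere. For
$\ell\in\{0,1\}$ and $K>\ell$, the {\it critical mass} is
\[
\sup\{a:\ W_\ell(y^a(s))=0\text{ for all }s\ge0\}.
\]
It is denoted by $\theta^\ell_K$ for unit speeds, and by $\eta_K$ for SAT speeds with $\ell=0$.
Only these three cases are considered. In arguments that cover all of them we write $\theta$
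or $\theta_K$. The {\it load} of level $\ell$ is
\[
\la(s)=(\ell+1)y^a_{\ell+1}(s)/\mu_\ell .
\]

\begin{theorem}\label{thm:crit}
(i) For $\ell\in\{0,1\}$ the sequence $\theta^\ell_K-H_K$ is non-decreasing, and there is a
finite constant $\Lambda_\ell$ such that
\[
\theta^\ell_K=\log K+\Lambda_\ell+O\big(\sqrt{\log K/K}\big).
\]
Moreover, $\theta^0_K<d_{\rm core}(K+1)$ for all $K\ge2$.

(ii) The sequence $\eta_K$ increases strictly to a limit $\eta$, and $1.9\le\eta\le5e/4$.
\end{theorem}

The first critical masses solve elementary equations.

\begin{proposition}\label{prop:values}
Let $j=\ell+2$ and $\mu=\mu_\ell=\mu_{\ell+1}$.

(i) For $K=j$ the critical mass is $\mu z/j$, where $z>1$ solves $z-\log z=1+j/(j-1)$.

(ii) For $K=j+1$, let $q\in(0,1)$ and $b$ solve
\[
b=\frac{\mu}{jK}\sum_{i=1}^jq^{-i},\qquad b(1-q^K)+\mu\log q=\frac{\mu}{j-1}.
\]
Then the critical mass is the number $a>b$ that solves
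\[
a-b-\frac1K\log\frac ab=\frac1j\quad\text{(unit speeds)},\qquad
\frac65(ap-b)-\frac34(1-p)=\frac14,\ \ p=\Big(\frac ba\Big)^{1/6}\quad\text{(SAT speeds)}.
\]
\end{proposition}

In (ii) one finds $q=0.3133\ldots$ for $\ell=0$ and $q=0.4771\ldots$ for $\ell=1$. The
resulting values, truncated to three decimals, are
\begin{equation}\label{values}
\eta_2=1.126,\quad\eta_3=1.397,\quad\theta^0_2=2.252,\quad\theta^0_3=2.805,\quad
\theta^1_3=1.282,\quad\theta^1_4=1.707 .
\end{equation}
By the monotonicity in Theorem \ref{thm:crit}(i), they imply $\Lambda_0>1.5$ and $\Lambda_1>0.2$.

\subsection{Well posedness and auxiliary lemmas}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Since $\Gamma$ and $f$ are Lipschitz, Picard iteration and Gronwall's lemma give a unique
solution $W$ of \eqref{SP}, which is locally Lipschitz and continuous in $W(0)$. It remains to
check that the corresponding $y$ is non-negative. We have $y_0=\mu_0W_0\ge0$. For $m\ge1$, on
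$\{y_m<0\}$ we have $W_{m-1}>W_m\ge0$. There $U_{m-1}=1$, so $u_m\le0$ and $y_m'\ge(Ay)_m$.
Thus $(y_m^-)'\le(m+1)y_{m+1}^-$, and downward induction on $m$ gives $y\ge0$.

For the comparison let $\Delta_m=W_m(y)-W_m(z)$. On $\{\Delta_m>0\}$ we have $W_m(y)>0$, so
\eqref{coop} gives
\[
\Delta_m'\le\big(f_m(W(y))-1\big)-\big(f_m(W(z))-1\big)=f_m(\Delta)\le C\sum_l\Delta_l^+.
\]
By Gronwall's lemma, $\sum_m\Delta_m^+$ stays zero.
\end{proof}

A solution with top level $K$, extended by zeros, is also a solution for any larger top level.
Thus Theorem \ref{thm:wp} can be used to compare models with different $K$.

\begin{lemma}\label{lem:basic}
Let $y$ be a solution.

(a) $u_j\ge0$ for all $j$, and
\begin{equation}\label{duh}
y_i(s)=\sum_jy_j(0)p_{ji}(s)-\int_0^s\sum_j\mu_ju_j(r)p_{ji}(s-r)\,dr.
\end{equation}

(b) $W_K(y(s))\le(W_K(y(0))-s)^+$, with equality for unit speeds.

(c) If $W_m=0$ on an interval, then $(m+1)y_{m+1}\le\mu_m$ there. Conversely, if this
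inequality holds on $[s_0,s_1]$ and $W_m(s_0)=0$, then $W_m=0$ on $[s_0,s_1]$.
\end{lemma}

\begin{proof}
On $\{W_j>0\}$ we have $u_j=1-U_{j-1}\ge0$, where $U_{-1}=0$. On $\{W_j=0\}$ we have
$y_j=y_j'=0$, so $\mu_ju_j=(j+1)y_{j+1}\ge0$. Formula \eqref{duh} is variation of constants in
\eqref{dyn}. By \eqref{f}, $f_m\le(m+1)y_{m+1}/\mu_m$, with equality when $W_m=0$ or the speeds
are unit. Parts (b) and (c) follow from this, \eqref{SP} and the continuity of $y$.
\end{proof}

\begin{lemma}\label{lem:upper}
The critical mass $\theta$ is positive and finite, and $W_\ell(y^a)\equiv0$ if and only if
$a\le\theta$. In that case $\sup_s\la(s)\le a/\theta$. For $K\ge2$,
\[
\theta^1_K\le\theta^0_K<d_{\rm core}(K+1),\qquad\qquad\eta_K\le5e/4 .
\]
\end{lemma}

\begin{proof}
By \eqref{duh}, $y^a_{\ell+1}\le a$. So Lemma \ref{lem:basic}(c) gives
$\theta\ge\mu_\ell/(\ell+1)$, with equality if $K=\ell+1$. Clearly $\theta^1_K\le\theta^0_K$.
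Now let $K\ge2$ and suppose $W_0(y^a)\equiv0$.

For unit speeds, \eqref{duh} with $i=0$ reads
\begin{equation}\label{dual}
a(1-e^{-s})^K=\int_0^s\sum_ju_j(r)\big(1-e^{-(s-r)}\big)^jdr .
\end{equation}
The integrand is at most $u_0+(1-u_0)(1-e^{-s})\le1$. It is less than one for small $r$,
because $u_0=y_1$ and $y_1(0)=0$. Taking for $s$ the minimizer in \eqref{core} gives
$a<d_{\rm core}(K+1)$.

For SAT speeds use \eqref{duh} with $i=1$ and $s=\log K$. Here
$p_{K1}(s)=(1-1/K)^{K-1}\ge1/e$, and $y_1(s)\le1/2$ by Lemma \ref{lem:basic}(c). Also
$\mu_jp_{j1}(r)\le j\mu_je^{-r}\le\frac34e^{-r}$. Hence $a/e\le\frac12+\frac34$.

Thus $\theta$ is finite. By continuity in the initial state, $W_\ell(y^\theta)\equiv0$, so the
bounds above apply to $a=\theta$. For $a\le\theta$ the path $(a/\theta)y^\theta$ is a
supersolution, and Theorem \ref{thm:wp} gives $W_m(y^a)\le(a/\theta)W_m(y^\theta)$. Taking
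$m=\ell$ shows that $W_\ell(y^a)\equiv0$. Taking $m=\ell+1$ and using Lemma \ref{lem:basic}(c)
shows that $\la\le a/\theta$.
\end{proof}

\begin{lemma}\label{lem:step}
One has $\theta_{K+1}\ge\theta_K+\mu_K/(K+1)$.
\end{lemma}

\begin{proof}
Let $y$ be the solution with top level $K$ and initial mass $a=\theta_K$, and let $u$ be its
service rates. Put $b=\mu_K/(K+1)$ and $g(s)=(K+1)e^{-(K+1)s}$. Define
\[
z_{K+1}(s)=(a+b)e^{-(K+1)s},\qquad z_j(s)=(g*y_j)(s)=\int_0^sg(r)y_j(s-r)\,dr\quad(j\le K).
\]
For $j\le K$ we have $z_j'=ag\one_{\{j=K\}}+g*y_j'$, and $(K+1)z_{K+1}=(a+b)g$. So the service
rates of $z$ are $g*u_j+\one_{\{j=K\}}e^{-(K+1)s}$ for $j\le K$, and zero at level $K+1$. Their
partial sums are at most $\int_0^sg+e^{-(K+1)s}=1$. Thus $z$ is a supersolution that starts with
mass $a+b$ at level $K+1$ and has $W_\ell(z)\equiv0$. Apply Theorem \ref{thm:wp}.
\end{proof}

\subsection{Proof of main results}

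\begin{proof}[Proof of Theorem \ref{thm:crit}]
(i) Monotonicity is Lemma \ref{lem:step}, and the last assertion is in Lemma \ref{lem:upper}.
Taking $s=1+\log K$ in \eqref{core} shows that $\theta_K=O(\log K)$.

Let $K$ be large, $\delta=2\sqrt{\log K/K}$ and $h=\log2+\delta$. By Hoeffding's inequality,
\[
\PP\big(\Bin(2K,e^{-h})>K\big)\le e^{-K(1-e^{-\delta})^2}\le e^{-K\delta^2/4}=1/K .
\]
Let $y$ be the solution that starts with mass $\theta_{2K}$ at level $2K$. By Lemma
\ref{lem:basic}(a,b), its total mass at time $h$ is at least $\theta_{2K}-h$, and at most
$\theta_{2K}/K$ of it lies above level $K$. So
\[
W_m(y(h))\ge b:=\theta_{2K}-h-\theta_{2K}/K\qquad\text{for all }m\ge K.
\]
If $b>0$, compare $y(h+\cdot)$ with the solution that starts with mass $b$ at level $K$. By
Theorem \ref{thm:wp} the latter has $W_\ell\equiv0$. Hence $b\le\theta_K$ in all cases. Since
$H_{2K}-H_K=\log2+O(1/K)$, we obtain
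\[
0\le(\theta_{2K}-H_{2K})-(\theta_K-H_K)\le C\sqrt{\log K/K}.
\]
Summing over $K,2K,4K,\ldots$ shows that the monotone sequence $\theta_K-H_K$ converges at the
stated rate. As $H_K-\log K$ converges at rate $1/K$, this proves (i).

(ii) In view of Lemmas \ref{lem:upper} and \ref{lem:step}, it suffices to construct, for large
$K$, a supersolution $z$ with initial mass $a=1.9$ and $z_0\equiv0$. Recall that
$\mu_0=\mu_1=1/2$ and $\mu_2=3/8$. Let $s_1=\log(K/3.75)$, and set $z_j=ap_{Kj}$ for $j\ge3$.
Define
\begin{align*}
&z_1=0,&& z_2=\Gamma\Big(\int_0^\cdot\big(3z_3-\tfrac38\big)ds\Big)&&\text{on }[0,s_1],\\
&z_1=\Gamma\Big(\int_{s_1}^\cdot\big(2z_2-\tfrac12\big)ds\Big),&& z_2'=3z_3-2z_2
&&\text{on }[s_1,\infty),
\end{align*}
with $z_2$ continuous at $s_1$. The service rates vanish for $j\ge3$. On the first interval,
$u_0=0$, $u_1=4z_2$ and $u_2\le1-\frac{16}3z_2$. On the second, $u_0=2z_1$, $u_1\le1-2z_1$ and
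$u_2=0$. So $z$ is a supersolution provided that $z_2\le1/4$ on $[0,s_1]$ and $z_1\le1/2$.

To check these conditions, change variables to $x=Ke^{-s}$. As $K\to\infty$ we have
$p_{Kj}\to x^je^{-x}/j!$, and $p_{Kj}\le x^je^{-x/2}/j!$ for $K\ge2j$. By dominated convergence,
\[
\limsup_K\sup_{[0,s_1]}z_2\le\int_{3.75}^\infty\Big(0.95x^3e^{-x}-\frac38\Big)^+\frac{dx}x
=0.238\ldots
\]
The integrand is positive up to $x\approx6.583$. After time $s_1$ we have
$z_2=ap_{K2}-B_Kx^2$ for a constant $B_K$, and
$\liminf B_K\ge0.95e^{-3.75}-0.239/3.75^2>0.0053$. Therefore
\[
\limsup_K\sup z_1\le\int_0^{3.75}\Big(1.9x^2e^{-x}-0.0106x^2-\frac12\Big)^+\frac{dx}x
=0.482\ldots
\]
Here the integrand is positive between $x\approx0.751$ and $x\approx3.695$. Both integrals are
elementary, and both conditions hold for large $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:values}]
By Lemma \ref{lem:upper}, it is enough to show that for the stated value of $a$ one has
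$W_\ell(y^a)\equiv0$ and $\max\la=1$. We write down the solution. Call a time interval
{\it final} if on it $W_\ell=0$, $0\le y_{j-1}\le\mu/(j-1)$, $u_\ell=\la$, $u_{j-1}=1-\la$,
and higher levels are not served. On such an interval the conditions for a solution hold,
$y_{j-1}'=jy_j-\mu$, and the total mass decreases at rate $\mu$.

(i) Start with a final interval. Then $y_j=ae^{-js}$, and $y_{j-1}$ increases until $jy_j=\mu$.
Its maximum is $\frac\mu j(z-1-\log z)$ with $z=ja/\mu$. This equals $\mu/(j-1)$, so
$\max\la=1$. Afterwards $y_{j-1}$ decreases to zero. Since $jy_j\le\mu$ from then on, $W_{j-1}$
stays zero by Lemma \ref{lem:basic}(c).

(ii) Let $s_1=K^{-1}\log(a/b)$. On $[0,s_1]$ keep the levels below $j$ empty, and take
$u_{j-1}=jy_j/\mu$, $u_j=1-u_{j-1}$ and $u_K=0$. Then
\[
y_K=ae^{-Ks},\qquad y_j'=Ky_K-\mu_j-\kappa_jy_j .
\]
Solving this equation shows that the condition on $a$ says $y_j(s_1)=\mu/j$. Whenever
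$y_j\le\mu/j$ we have $y_j'\ge Kb-\mu>0$. Hence $0\le y_j\le\mu/j$ on $[0,s_1]$, and the path is
a solution there.

At time $s_1$ start a final interval. With $v=e^{-(s-s_1)}$ we have $y_K=bv^K$ and
$y_j=\mu v^j/j+Kbv^j(1-v)$. Hence
\[
jy_j-\mu=(1-v)v^j\Big(jKb-\mu\sum_{i=1}^jv^{-i}\Big),
\]
which is positive for $q<v<1$ and negative for $v<q$. So $y_{j-1}$ is maximal at $v=q$. By the
mass balance its value there is $b(1-q^K)+\mu\log q=\mu/(j-1)$. Later service can only decrease
$y_j$, by \eqref{duh}, and we conclude as in (i).
\end{proof}

\section{Random formulas}\label{sec3}

\subsection{Model and main results}

Fix $k\ge3$ and $\al>0$. A random formula has $n$ Boolean variables and $\lfloor\al n\rfloor$
independent labeled clauses, each on a uniformly chosen set of $k$ variables. In $k$-SAT a clause
is a disjunction with uniformly random signs. In $k$-XORSAT it prescribes a uniformly random value
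for the sum of its variables modulo $2$.

In each step an algorithm assigns one variable and simplifies the formula. The {\it length} of a
remaining clause is the number of its unassigned variables. In SAT, satisfied clauses are removed.
In XORSAT, a clause is removed when its length reaches zero. A {\it contradiction} occurs when a
clause is violated. The algorithm {\it succeeds} if no contradiction ever occurs. For the analysis
we remove violated clauses and let the algorithm continue.

\begin{definition}
A {\it length-based rule} makes one of the following two moves in each step.
\begin{enumerate}
\item It gives a uniformly random value to a uniformly random unassigned variable.
\item It selects a remaining clause, and a uniformly random unassigned variable in it. In SAT, the
variable is set so as to satisfy the clause. In XORSAT, it is set so as to satisfy the clause if the
length is one, and uniformly at random otherwise.
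\end{enumerate}
The move and the label of the selected clause may depend on independent randomness and on the
{\it history}. This consists of the past moves, assignments and contradictions, and the past and
present lengths of all clauses. GUC is the rule that selects a uniformly random shortest clause as
long as clauses remain.
\end{definition}

This class contains the rules of \cite{AMZ} and the algorithm of \cite{CR}. Put
\[
\sigma=\tfrac12,\ \ \omega_i=1\quad\text{for SAT},\qquad\qquad
\sigma=1,\ \ \omega_i=i\quad\text{for XORSAT}.
\]
We use the fluid model with $K=k-1$, $\ell=0$ and $a=k\sigma^k\al$, with SAT speeds for SAT and unit
speeds for XORSAT. Level $j$ corresponds to length $j+1$. In both cases
\begin{equation}\label{speeds}
\mu_j\omega_{j+1}=(j+1)\sigma^{j+1},\qquad\la=y^a_1/\sigma .
\end{equation}
Let $\varphi=0$ for SAT. For XORSAT let $\varphi=\sum_{j\ge1}u_j/(j+1)$, where $u$ denotes the service
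rates of $y^a$. Define
\[
\al_k=\eta_{k-1}2^k/k\quad\text{for SAT},\qquad\qquad\al_k=\theta^0_{k-1}/k\quad\text{for XORSAT}.
\]

\begin{theorem}\label{thm:formula}
Let $k\ge3$.

(i) If $\al>\al_k$, then every length-based rule fails whp.

(ii) If $\al<\al_k$, then
\[
\lim_{n\to\infty}\PP(\text{GUC succeeds})=e^{-\calI}>0,\qquad
\calI=\int_0^\infty\frac{\la(s)^2+2\la(s)\varphi(s)}{4(1-\la(s))}\,ds .
\]

(iii) For SAT, $\al_3=3.003\ldots$, $\al_4=5.59\ldots$, and $k2^{-k}\al_k$ increases to $\eta\ge1.9$.
For XORSAT, the threshold degree satisfies $k\al_k<d_{\rm core}(k)$ and
\[
k\al_k=\log k+\Lambda_0+O\big(\sqrt{\log k/k}\big).
\]
\end{theorem}

\subsection{Auxiliary lemmas}

Let $\calF_t$ be generated by the history of the first $t$ steps and the randomness used by the rule
to choose them. Let $N_i(t)$ be the number of clauses of length $i$ after $t$ steps, with $N_{k+1}=0$.
The first lemma is the usual method of deferred decisions \cite{CF,Ach}.

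\begin{lemma}\label{lem:unif}
Given $\calF_t$, the remaining clauses are independent, and each is uniform among the clauses of its
length on the $n-t$ unassigned variables. In the next step, each unselected clause of length $i$
independently contains the assigned variable with probability $i/(n-t)$. If it does and $i\ge2$, then
it is shortened with probability $\sigma$ and removed otherwise. If it does and $i=1$, then it is
removed, and it causes a contradiction with probability $1/2$.
\end{lemma}

\begin{proof}
Suppose the first assertion holds at time $t$. The next variable and its value are functions of the
selected clause and of independent randomness. So they are independent of the unselected clauses, which
gives the stated probabilities. Given the variable, its value and the fate of each clause, a surviving
clause is uniform among the clauses of its new length on the other variables, and independence is
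preserved. This includes a selected XORSAT clause, whose right-hand side remains uniform. The lemma
follows by induction.
\end{proof}

Let $D_i(t)$ be the total change of $N_i$ during the first $t$ steps that is due to selected clauses.
Selecting a clause of length $i$ decreases $D_i$ by one. In XORSAT it also increases $D_{i-1}$ by one
if $i\ge2$. Hence, in each step and for each $m$,
\begin{equation}\label{direct}
\sum_{i\le m+1}\omega_iD_i\ \text{ decreases by at most one,}
\end{equation}
and it decreases by exactly one if a clause of length at most $m+1$ is selected.

\begin{lemma}\label{lem:fluid}
Fix $S>0$, and for $s\in[0,S]$ let
\[
y^{(n)}_j(s)=(j+1)\sigma^{j+1}e^s\,n^{-1}N_{j+1}\big(\lfloor n(1-e^{-s})\rfloor\big).
\]
Under any sequence of length-based rules, $y^{(n)}$ is tight. Every subsequential limit is a.s.\ a
supersolution that starts with mass $a$ at level $K$. Under GUC, $y^{(n)}\to y^a$ uniformly in
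probability. Moreover, $n^{-1}D_i(\lfloor nx\rfloor)$ then converges uniformly in probability on
$[0,1-e^{-S}]$ to the Lipschitz path $\bar D_i$ given by $\bar D_i(0)=0$ and
$\bar D_i'(1-e^{-s})=-u_{i-1}(s)/\omega_i$.
\end{lemma}

\begin{proof}
For $t\le n(1-e^{-S})$ we have $n-t\ge ne^{-S}$. By Lemma \ref{lem:unif}, the increment of $N_i-D_i$
has bounded conditional variance, and its conditional mean is
\[
\frac{\sigma(i+1)N_{i+1}(t)-iN_i(t)}{n-t}+O(1/n).
\]
This mean and the increments of $D_i$ are bounded. By Doob's inequality, the martingale part is $o(n)$
uniformly, in probability. So $n^{-1}(N,D)(\lfloor nx\rfloor)$ is tight, and every limit
$(\bar N,\bar D)$ is Lipschitz and satisfies
\[
\bar N_i'(x)=\frac{\sigma(i+1)\bar N_{i+1}(x)-i\bar N_i(x)}{1-x}+\bar D_i'(x).
\]
Put $x=1-e^{-s}$ and $y_j(s)=(j+1)\sigma^{j+1}e^s\bar N_{j+1}(x)$. By \eqref{speeds},
\[
y_j'=(Ay)_j+\mu_j\omega_{j+1}\bar D_{j+1}'(x).
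\]
Thus $u_j=-\omega_{j+1}\bar D_{j+1}'$, and \eqref{direct} gives $U_m\le1$.

Now consider GUC, and assume a.s.\ convergence by Skorokhod's representation. On a compact interval
where $W_m(y)>0$, a clause of length at most $m+1$ is present in every step once $n$ is large. GUC
selects such a clause, so $U_m=1$ there. Hence $y$ is a solution, and $y=y^a$ by Theorem \ref{thm:wp}.
\end{proof}

As in \cite{FS,Ach}, the unit clauses are treated as a discrete-time queue. The next lemma is also
used in \S\ref{sec4}.

\begin{lemma}\label{lem:queue}
Let $Q_t$ be an adapted process with values in $\{0,1,2,\ldots\}$ and $Q_0=0$. Let $\tau$ be a
stopping time and let $\bar\la<1$. Suppose that on $\{t<\tau\}$,
\[
Q_{t+1}\le\max(Q_t-1,\one_{\{Q_t=0\}})+Z_t,
\]
where, given $\calF_t$, the law of $Z_t$ is a mixture of binomial laws with means at most $\bar\la$.
Then there are $\eps,C>0$, depending only on $\bar\la$, such that $\E[e^{\eps Q_t};\,t\le\tau]\le C$
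for all $t$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ so that $\rho=\exp(-\eps+\bar\la(e^\eps-1))<1$. On $\{t<\tau\}$ we have
$\E[e^{\eps Q_{t+1}}|\calF_t]\le\rho e^{\eps Q_t}+C$. Hence
$\E[e^{\eps Q_{t+1}};\,t+1\le\tau]\le\rho\,\E[e^{\eps Q_t};\,t\le\tau]+C$, and the bound follows by
iteration.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Part (iii) restates Theorem \ref{thm:crit} and Proposition \ref{prop:values}.

(i) Here $a>\theta$, so $y^a_0(s_*)>0$ for some $s_*$. By Lemma \ref{lem:fluid} and Theorem
\ref{thm:wp}, every subsequential limit satisfies $y_0(s_*)\ge y^a_0(s_*)$. So there is $\eps>0$ such
that whp at least $\eps n$ unit clauses are present at time $t=\lfloor n(1-e^{-s_*})\rfloor$. Given
$\calF_t$, they are independent and uniform among $2(n-t)$ possibilities. Whp the first half of them
takes a linear number of distinct values. Each clause of the second half is then opposite to one of
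these with probability bounded below. So whp two opposite unit clauses are present, and the rule
must fail.

(ii) Here $a<\theta$. By Lemmas \ref{lem:basic}(b) and \ref{lem:upper}, $\la\le a/\theta<1$, and $y^a$
vanishes from time $a/\mu_K$ on. In particular, $\calI<\infty$. Put $S=a/\mu_K+1$ and
$T=\lfloor n(1-e^{-S})\rfloor$. By Lemma \ref{lem:fluid}, $\sum_i\omega_iN_i$ is $o(n)$ in probability
at the step corresponding to $s=a/\mu_K$. Under GUC this sum decreases by at least one in each step
while it is positive. So whp no clause remains at time $T$, and only the first $T$ steps matter.

Let $Q_t=N_1(t)$ and $R_t=(Q_t-1)^+$. By Lemma \ref{lem:unif}, the conditional probability that step
$t+1$ causes no contradiction is $e^{-h_t}$, where
\[
h_t=-R_t\log\Big(1-\frac1{2(n-t)}\Big)=\frac{R_t}{2(n-t)}\big(1+O(1/n)\big).
\]
We will show that
\begin{equation}\label{hazard}
\sum_{t<T}h_t\to\calI\quad\text{in probability}.
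\end{equation}
This suffices. Indeed, let $G_t$ be the event that the first $t$ steps cause no contradiction. Then
$M_t=\one_{G_t}\exp(\sum_{r<t}h_r)$ is a martingale. Let $\zeta$ be the minimum of $T$ and the first
$t$ with $\sum_{r\le t}h_r>\calI+1$. Then $M_\zeta\le e^{\calI+1}$, and \eqref{hazard} gives
$1=\E M_\zeta=e^\calI\PP(G_T)+o(1)$.

To prove \eqref{hazard}, let $\la_t=2\sigma N_2(t)/(n-t)$, and write $\tilde\la(x)=\la(-\log(1-x))$.
By Lemma \ref{lem:fluid}, $\max_{t\le T}|\la_t-\tilde\la(t/n)|\to0$ in probability. Fix
$\bar\la\in(a/\theta,1)$, and let $\tau$ be the minimum of $T$ and the first $t$ with $\la_t>\bar\la$.
Then $\tau=T$ whp.

Let $J_t=1$ if the formula is XORSAT and its shortest clause at time $t$ has length two, and let $J_t=0$
otherwise. Note that $J_t=0$ unless $Q_t=0$. We have
\[
Q_{t+1}=R_t+J_t+Z_t-B_t,
\]
where $Z_t$ counts the unselected clauses that are shortened to length one, and $B_t$ counts the
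unselected unit clauses that are removed. Given $\calF_t$, these are independent. Also $B_t$ is
$\Bin(R_t,1/(n-t))$, and $Z_t$ is binomial with success probability $O(1/n)$ and mean in
$[\la_t-O(1/n),\la_t]$. So Lemma \ref{lem:queue} applies, and all moments of $Q_t\one_{\{t\le\tau\}}$
are bounded uniformly in $t$ and $n$.

Let $\Phi_t=Q_t(Q_t-1)=R_t(R_t+1)$. Since $(R_t+J_t)(R_t+J_t-1)=R_t(R_t-1)$, on $\{t<\tau\}$ we have
\[
\E[\Phi_{t+1}|\calF_t]=R_t(R_t-1)+2\la_t(R_t+J_t)+\la_t^2+O\big((1+R_t^2)/n\big),
\]
that is,
\begin{equation}\label{quad}
2(1-\la_t)R_t=\la_t^2+2\la_tJ_t-\E[\Phi_{t+1}-\Phi_t|\calF_t]+O\big((1+R_t^2)/n\big).
\end{equation}
Multiply \eqref{quad} by $n^{-1}w(t/n)$, where $w(x)=1/\big(4(1-x)(1-\tilde\la(x))\big)$ is a bounded
Lipschitz function on $[0,1-e^{-S}]$. Sum over $t<\tau$, and consider the terms in turn.

The sum of the error terms tends to zero in $L^1$. Replacing $\la_t$ by $\tilde\la(t/n)$ changes both
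sides by $o(1)$ in probability, because $n^{-1}\sum_{t<\tau}(1+R_t)$ is bounded in $L^1$. So the
left-hand side is $\sum_{t<\tau}h_t+o(1)$.

In the term with $\Phi$, dropping the conditional expectation changes the sum by a martingale of variance
$O(1/n)$. After summation by parts, what remains is at most
$C(\Phi_\tau/n+n^{-2}\sum_{t\le\tau}\Phi_t)$ in absolute value. This tends to zero in $L^1$, since
$\E\Phi_\tau^2\le\sum_{t\le T}\E[\Phi_t^2;\,t\le\tau]=O(n)$.

Finally, in XORSAT we have $\sum_{r<t}J_r=-\sum_{i\ge2}D_i(t)$. So by Lemma \ref{lem:fluid}, in both
models $n^{-1}\sum_{r<nx}J_r$ converges uniformly in probability to
$\int_0^x\varphi(-\log(1-x'))\,dx'$. As $dx/(1-x)=ds$, the sum of the first two terms on the right of
\eqref{quad} converges to $\calI$. This proves \eqref{hazard}.
\end{proof}

\section{Random graph coloring}\label{sec4}

\subsection{Model and main result}

Fix $k\ge3$ and $c>0$, and consider $G(n,c/n)$. Each vertex starts with the list $\{1,\ldots,k\}$. In
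each step the shortest list algorithm picks a uniformly random vertex among the uncolored vertices with
the shortest lists. It gives this vertex a uniformly random color from its list, and deletes that color
from the lists of the uncolored neighbors. The algorithm {\it fails} if some list becomes empty. For the
analysis we discard vertices with empty lists and continue until no uncolored vertex remains. Put
$c_k=k\theta^1_k$.

\begin{theorem}\label{thm:color}
If $c<c_k$, then the probability that the shortest list algorithm succeeds is bounded away from zero as
$n\to\infty$. If $c>c_k$, then it fails whp. One has $c_3=3.847\ldots$ and $c_4=6.83\ldots$. Moreover,
$c_k>k\log k$ for all $k\ge3$, and
\[
c_k=k\log k+\Lambda_1k+O\big(\sqrt{k\log k}\big).
\]
\end{theorem}

\subsection{Auxiliary lemmas}

Let $X_L(t)$ be the number of uncolored vertices with the nonempty list $L$ after $t$ steps. Edges at a
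vertex are exposed only when that vertex is colored. So, given the history $\calF_t$, the edges among the
uncolored vertices are independent. Put $a=c/k$ and consider the paths
$an^{-1}X_L(\lfloor ns/a\rfloor)$, $s\in[0,a]$. Scale in the same way the number of steps in which the
chosen vertex has list $L$, and the number of steps in which color $\gamma$ is used.

For a family $(v_L)$ indexed by lists, write $v_j=\sum_{|L|=j}v_L$ and
\[
\dev v_j=\sum_{|L|=j}\Big|v_L-v_j\Big/\binom kj\Big|.
\]
Lists of size $j$ form level $j$. We set $y_{k+1}=\dev y_{k+1}=0$.

\begin{lemma}\label{lem:colfluid}
The scaled paths are tight. Every limit has the form $(y_L,\int_0^\cdot u_L,\int_0^\cdot\pi_\gamma)$,
is Lipschitz, and a.s.\ has the following properties. Initially all the mass $a$ is on the full list.
Next, $u_L\ge0$, $\pi_\gamma=\sum_{L\ni\gamma}u_L/|L|$, and
\[
y_L'=I_L-O_L-u_L,\qquad I_L=k\sum_{\gamma\notin L}\pi_\gamma y_{L\cup\{\gamma\}},\qquad
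O_L=ky_L\sum_{\gamma\in L}\pi_\gamma .
\]
For each $m$, $\sum_{j=1}^mu_j\le1$, with equality on $\{\sum_{j=1}^my_j>0\}$. On $\{y_j>0\}$,
$u_L=u_jy_L/y_j$ for all $|L|=j$.
\end{lemma}

\begin{proof}
Given that color $\gamma$ is used in a step, each other vertex whose list contains $\gamma$ loses it
independently with probability $c/n$. Given that the chosen list is $L$, the color is uniform in $L$.
Given that the shortest lists have size $j$, the list $L$ is chosen with probability $X_L/X_j$. This
ratio converges uniformly on compact intervals where $y_j>0$. All the corresponding martingales have
increments of bounded variance, so they vanish under the scaling. The assertions now follow as in Lemma
\ref{lem:fluid}.
\end{proof}

The lists of different vertices are correlated through the colors already used, so symmetry in the limit
requires proof.

\begin{lemma}\label{lem:sym}
In every such limit, $y_L$ depends only on $|L|$, and $\pi_\gamma=1/k$ as long as the total mass is
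positive. Consequently,
\begin{equation}\label{coldyn}
y_j'=(j+1)y_{j+1}-jy_j-u_j,\qquad1\le j\le k.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{coldyn} follows from the first assertion by summing over $|L|=j$. While the total mass is
positive we have $\sum_\gamma\pi_\gamma=1$. Let $\epsilon=\sum_\gamma|\pi_\gamma-1/k|$. We first derive
three inequalities.

Recall that a Markov kernel whose rows are within total variation distance $\beta$ of each other
contracts the $\ell^1$ norm of signed measures of total mass zero by the factor $\beta$. The vector $\pi$
is obtained from $u$ by choosing a uniform element of the list. Uniform elements of two lists of size
$k-1$ are within distance $1/(k-1)$. Also $\dev u_k=0$. Hence
\begin{equation}\label{s1}
\epsilon\le\sum_{j\le k-2}\dev u_j+\frac{\dev u_{k-1}}{k-1}.
\end{equation}
Suppose the masses at level $j+1$ are replaced by their average. Then $(I_L)_{|L|=j}$ becomes
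$(j+1)y_{j+1}$ times the law of a uniform $j$-set avoiding a color drawn from $\pi$. The rows of this
kernel are within distance $j/(k-1)$. Therefore
\begin{equation}\label{s2}
\dev I_j\le\frac j{k-1}(j+1)y_{j+1}\epsilon+C\dev y_{j+1},\qquad
\dev O_j\le Cy_j\epsilon+C\dev y_j,
\end{equation}
where the second bound is immediate from the definition of $O_L$. Finally,
\begin{equation}\label{s3}
\dev y_j'\le\dev I_j+\dev O_j-\dev u_j .
\end{equation}
On $\{y_j>0\}$ this holds because $u_L=u_jy_L/y_j$. On $\{y_j=0\}$ it holds because $\dev y_j'=0$, $O_L=0$
and $u_L=I_L$.

Let $s_0$ be the largest time up to which $\epsilon$ and all $\dev y_j$ vanish. Suppose, for a
contradiction, that the total mass is positive at $s_0$. We work on $[s_0,s_0+h]$ with $h$ small, and
constants do not depend on $h$. Put
\[
E(s)=\int_{s_0}^s\epsilon,\qquad F_j(s)=\int_{s_0}^s\dev u_j .
\]
By \eqref{s2}, \eqref{s3} and Gronwall's lemma, $\dev y_j\le CE$ for all $j$. So it suffices to show that
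$E=0$ on this interval.

If $y_j(s_0)>0$, then $\dev u_j\le C\dev y_j$, and so $F_j\le ChE$. Let $\mathcal N$ be the set of levels
with $y_j(s_0)=0$, and let $\psi_j=(j+1)y_{j+1}(s_0)$. For $j\in\mathcal N$ we have $y_j\le Ch$, so
\eqref{s2} and \eqref{s3} give
\begin{equation}\label{s4}
\dev y_j+F_j\le\Big(\frac j{k-1}\psi_j+Ch\Big)E .
\end{equation}
Inserting these bounds in \eqref{s1} yields
\[
E\le\Big(\frac{k-2}{k-1}\sum_{j\in\mathcal N}\psi_j+Ch\Big)E .
\]
Thus $E=0$ for small $h$ whenever $\sum_{j\in\mathcal N}\psi_j\le1$.

This condition holds if $s_0>0$. Indeed, \eqref{coldyn} is valid before $s_0$. For $j\in\mathcal N$ we have
$y_j(s_0)=0\le y_j(s_0-\delta)$, and hence $\int_{s_0-\delta}^{s_0}u_j\ge\delta(\psi_j-o(1))$ as
$\delta\to0$. Summing over $j\in\mathcal N$ and using $\sum_ju_j\le1$ gives the condition. If $s_0=0$,
then $\psi_{k-1}=c$ and all other $\psi_j$ vanish, so the condition holds when $c\le1$.

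It remains to treat $s_0=0$ and $c>1$. Write $F=F_{k-1}$. By \eqref{s1} and \eqref{s4},
$E\le(\frac12+Ch)F$. Using \eqref{s4} once more, $\dev y_{k-1}\le(\frac c2-1+Ch)F$. On the other hand,
$I_{k-1}=ky_k$, so $y_{k-1}(s)\ge(c-1-Ch)s$. For small $h$ it follows that
\[
F'(s)=u_{k-1}(s)\frac{\dev y_{k-1}(s)}{y_{k-1}(s)}\le\frac{F(s)}{2s}.
\]
So $F(s)/\sqrt s$ is non-increasing on $(0,h]$. It tends to zero as $s\to0$, because $F(s)\le2s$. Hence
$F=0$, and then $E=0$.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{thm:color}]
The values and the asymptotics of $c_k$ come from Proposition \ref{prop:values} and Theorem
\ref{thm:crit}. By \eqref{values} and monotonicity, $\theta^1_k\ge H_k-0.56>\log k$.

Take $K=k$, $\ell=1$ and unit speeds. Consider any subsequential limit, and set $y_0=0$. By Lemmas
\ref{lem:colfluid} and \ref{lem:sym}, on every interval $[0,s]$ where $y_1$ vanishes,
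$(y_0,\ldots,y_k)$ is a solution of the fluid model. Hence it equals $y^a$ there. Let $Q_t$ be the number
of uncolored vertices with a list of size one.

Suppose $c>c_k$. Then $W_1(y^a)$ is not identically zero on $[0,a]$, so in every limit $y_1$ is a.s.\ not
identically zero. Hence
\[
\lim_{\eps\downarrow0}\liminf_{n\to\infty}\PP\big(\max_tQ_t\ge\eps n\big)=1 .
\]
At the first time when $Q_t\ge\eps n$, at least $\eps n/k$ vertices have the same list of size one. The
edges among them are unexposed, so whp two of them are adjacent. The algorithm then fails.

Suppose $c<c_k$. Let $[0,s_0]$ be the maximal interval on which $y_1=0$, and assume $s_0<a$. Lemma
\ref{lem:upper} gives $2y_2(s_0)\le a/\theta<1$, so $2y_2<1$ on a neighborhood of $s_0$. There
\eqref{coldyn} gives $y_1'=2y_2-y_1-1<0$ on $\{y_1>0\}$. So $y_1$ stays zero beyond $s_0$, a
contradiction. Thus every limit equals $y^a$.

Fix $\bar\la\in(a/\theta,1)$. Let $\tau$ be the minimum of $n$ and the first $t$ at which
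\[
\max_\gamma\ \frac cn\sum_{|L|=2,\ L\ni\gamma}X_L(t)>\bar\la .
\]
By Lemma \ref{lem:sym}, the left-hand side converges uniformly in probability to $2y^a_2=\la$. So $\tau=n$
whp. Let $R_t=(Q_t-1)^+$. For $t<\tau$ we have $Q_{t+1}\le R_t+Z_t$, where, given $\calF_t$ and the color
used, $Z_t$ is binomial with mean at most $\bar\la$. Hence Lemma \ref{lem:queue} applies, and
\[
\E[Q_{t+1}^2-Q_t^2|\calF_t]\le-2(1-\bar\la)R_t+2 .
\]
Sum over $t<\tau$. The martingale part has variance $O(n)$ by Lemma \ref{lem:queue}. So whp
$\sum_{t<n}R_t\le2n/(1-\bar\la)$.

A list can become empty in step $t+1$ only if the chosen vertex is adjacent to one of $R_t$ other vertices
with lists of size one. So this step causes no failure with conditional probability at least $e^{-h_t}$,
where $h_t=-R_t\log(1-c/n)$. We have shown that $\sum_{t<n}h_t\le B$ whp, for a constant $B$. Let $G_t$ be
the event of no failure in the first $t$ steps. Then $\one_{G_t}\exp(\sum_{r<t}h_r)$ is a submartingale.
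Stop it at the minimum of $n$ and the first $t$ with $\sum_{r\le t}h_r>B$. This gives
$1\le e^B(\PP(G_n)+o(1))$, so $\liminf_n\PP(G_n)\ge e^{-B}$.
\end{proof}

\end{document}
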